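\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setenumerate{label=\alph*)}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\renewcommand{\O}{\mathcal O}
\newcommand{\sF}{\mathsf F}
\newcommand{\sJ}{\mathsf J}
\newcommand{\one}{\mathbf 1}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}

\begin{document}
\title{The maximal order of multipoint methods for systems of nonlinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a scalar equation, the maximal order of a root-finding method without memory that uses $n$ evaluations is $2^{n-1}$. The same value has been conjectured to be optimal for systems, and it was recently shown to be an upper bound there.
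In this work, we determine the maximal order for systems. If each evaluation of the map or of its Jacobian counts once and the dimension is at least $n$, then the maximal order for $n=1,2,3,\dotsc$ is
\[1,\ 2,\ 4,\ 6,\ 10,\ 16,\ 24,\ 40,\ 64,\ 100,\ \dotsc,\]
and from $n=8$ on, three more evaluations multiply it by four. In particular, it never exceeds $4^{n/3}$, so that no method is more efficient in this count than Jarratt's method of 1966. We also show that one Jacobian and $k$ values of the map give order at most $k+1$. The upper bounds hold for arbitrary rules, including all scalar and matrix weight functions. They are obtained by treating the evaluation points as solution-dependent coefficients of a triangular tableau.
\end{abstract}

\section{Introduction}
Multipoint methods for $F(z)=0$, $F\colon\R^d\to\R^d$, raise the order of Newton's method by evaluating $F$ and $F'$ at several points in each step. For $d=1$, Kung and Traub \cite{KT} constructed methods of order $2^{n-1}$ with $n$ evaluations and conjectured that this cannot be improved. Wo\'zniakowski \cite{W76} proved this for Hermitian information, and Colbrook \cite{Col} has recently proved the full conjecture.
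For systems, Arroyo, Cordero and Torregrosa \cite{ACT} conjectured that the optimal order with $k_{\sF}$ values of $F$ and $k_{\sJ}\le k_{\sF}$ Jacobians is $2^{k_{\sF}+k_{\sJ}-1}$. The upper bound has been established by Castro Mar\'in \cite{CM}, together with a refinement for paired evaluations. However, the classical methods for systems stay far below this bound as $n$ grows, and solution-dependent weights have been proposed to close the gap, see for instance \cite{CRTV}. To our knowledge, the true maximal order has remained open. The purpose of the present work is to determine it for every $n$ and all $d\ge n$.

Our approach resembles an idea of Izgin, Ketcheson and Meister \cite{IKM}. To analyze Runge--Kutta-like methods, they absorb all nonlinear modifications into the tableau and freeze the resulting solution-dependent coefficients, of which no regularity is required. The order conditions are then reduced by passing to accumulation points of the coefficients. A similar structure appears in root-finding. The evaluation points, written in suitably scaled coordinates, form a triangular tableau that may depend on the problem and on the initial error in any way. The order conditions become statements about polynomials on this tableau. It turns out that they can be reduced by sorting the accumulation points of the Jacobian nodes into three classes.

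Two ideas are borrowed. Bounding the order by means of functions that a method cannot tell apart goes back to Brent, Winograd and Wolfe \cite{BWW} and Wo\'zniakowski \cite{W75}, and an adversary is also the basis of \cite{Col}. Moving the solution orthogonally to all previous evaluation points is familiar from the resisting oracles of Nemirovsky and Yudin \cite{NY}. The methods that attain our bound are compositions of known steps, so the new contribution is the bound itself. Its proof does not rely on the scalar result.

The paper is structured as follows. Section~\ref{sec:oc} introduces the methods and their tableaux. In Section~\ref{sec:main}, we state the main result and derive a necessary order condition. This condition is applied to methods with one Jacobian in Section~\ref{sec:one} and to general methods in Section~\ref{sec:general}, where we also give methods of maximal order. Intermediate results are proved in the appendix.

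\section{Order Conditions for Multipoint Methods}\label{sec:oc}
A \emph{method with $n$ evaluations} in $\R^d$ starts from a point $y\in\R^d$. For $i=1,\dotsc,n$, it selects a point $z_i\in\R^d$ and a letter $\tau_i\in\{\sF,\sJ\}$, and it receives $F(z_i)$ if $\tau_i=\sF$ and $F'(z_i)$ if $\tau_i=\sJ$. It then returns a point $\Phi(F,y)$. The points, the letters and the output are arbitrary functions of $y$ and of the answers received so far. Rules that are undefined for some data are extended in any way, and a run with fewer evaluations is filled up with unused ones. We call $\tau_1\cdots\tau_n$ the \emph{word} of the run.

The method has \emph{order $p$} if
\begin{equation}\label{eq:order}
|\Phi(F,y)-\alpha|=\O(|y-\alpha|^p)\quad\text{as } y\to\alpha
\end{equation}
for every entire map $F\colon\R^d\to\R^d$ and every zero $\alpha$ with $F'(\alpha)$ invertible. The constant may depend on $F$ and $\alpha$. Restricting to entire maps only strengthens the upper bounds. The methods of Section~\ref{sec:methods} satisfy \eqref{eq:order} for all $F\in\mathcal C^4$.

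\begin{example}\label{ex:weights}
The schemes
\[z=y-F'(y)^{-1}F(y),\qquad \Phi(F,y)=z-F'(y)^{-1}\bigl(\beta_1F(y)+\beta_2F(z)\bigr)\]
have the word $\sF\sJ\sF$. The coefficients $\beta_1,\beta_2$ may be scalars or matrices depending on all available data, for instance on $|F(z)|^2/|F(y)|^2$.
\end{example}

\subsection{Preliminaries}
Let $H$ be a positive null sequence, whose elements $h$ play the role of the initial error. All limits refer to $h\to0$ in $H$. We denote the coordinates of $\R^{n+1}$ by $x_0,\dotsc,x_n$ and set $\one=(1,\dotsc,1)$.

A \emph{tableau} with $n$ stages consists of a word $\tau_1\cdots\tau_n$ and of points $t_0,\dotsc,t_n\in\R^{n+1}$ with
\begin{equation}\label{eq:triangular}
x_k(t_i)=0\quad\text{for all } k\ge i.
\end{equation}
The word is fixed, while the points depend on $h$ in an arbitrary way and need not be bounded. Note that $t_0=0$. We set $\tau_0=\sF$ and call $t_i$ an $\sF$-point or a $\sJ$-point according to $\tau_i$.

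Polynomials may depend on $h$ as well. A polynomial is \emph{bounded} if its degree and its coefficients are $\O(1)$, and \emph{normalized} if in addition its value at $\one$ is $1$. A bounded polynomial whose value at $\one$ has a nonzero limit can be normalized by a division, and we do so without comment. A normalized polynomial in $x_0,\dotsc,x_i$ is called
\begin{itemize}
\item a \emph{test polynomial at stage $i$} if, among $t_0,\dotsc,t_i$, it vanishes at the $\sF$-points and its gradient vanishes at the $\sJ$-points;
\item an \emph{annihilator at stage $i$} if it vanishes at the $\sJ$-points among $t_0,\dotsc,t_i$;
\item a \emph{complete annihilator at stage $i$} if it vanishes at all of $t_0,\dotsc,t_i$.
\end{itemize}

Given positive integers $a_0=1,a_1,\dotsc,a_n$, we assign the \emph{weight} $0$ to $x_0$ and the weight $a_{k-1}$ to $x_k$ for $k\geq1$. The weight of a monomial is the sum of the weights of its factors, and the weight of a polynomial is the largest weight of a monomial that occurs in it. The tableau is \emph{graded} by $a_0,\dotsc,a_n$ if for $i=1,\dotsc,n$ the following holds:
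\begin{enumerate}[label=(G\arabic*)]
\item there is a test polynomial at stage $i$ of weight at most $a_i$;
\item if $a_i>1$, then no subsequence of $H$ admits a test polynomial at stage $i$ of weight less than $a_i$.
\end{enumerate}
A graded tableau stays graded when we pass to a subsequence. Hence, we may always assume that finitely many given quantities converge in $[-\infty,\infty]$. Moreover, to prove $a_i\le A$ for some $A\ge1$, it suffices to find a test polynomial of weight at most $A$ along some subsequence.

\begin{rem}
The following interpretation is made precise in Lemma~\ref{lem:adversary}. The point $\one$ stands for the zero of $F$. The variable $x_k$ is a scaled coordinate in a direction in which the zero was still uncertain, by about $h^{a_{k-1}}$, when $z_k$ was chosen. A test polynomial of weight $a$ is a perturbation of $F$ that the evaluations cannot detect and that moves the zero by about $h^a$. Thus, weighted monomials take over the role that the colored trees have in \cite{IKM}.
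\end{rem}

\begin{example}
Consider the word $\sF\sJ\sJ$ with $x_1(t_2)=0$ and $x_1(t_3)=c$. Unless $c\to\frac23$, the polynomial $x_1^2(2x_1-3c)/(2-3c)$ is a test polynomial at stage $3$ along a subsequence, so that $a_3\le3$. This singles out the node $\frac23$ of Jarratt's method \cite{J66}.
\end{example}

\begin{lemma}\label{lem:basic}
Every graded tableau has the following properties for $i\ge1$.
\begin{enumerate}
\item We have $a_{i-1}\le a_i$.
\item The variable $x_i$ is a complete annihilator at stage $i$. If there is an annihilator at stage $i$ of weight at most $b$, then $a_i\le a_{i-1}+b$. In particular, $a_i\le2a_{i-1}$.
\item If $\tau_1=\dots=\tau_i=\sJ$, then there is a test polynomial at stage $i$ that depends only on $x_0$, and $a_i=1$.
\item We have $a_1=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) A test polynomial at stage $i$ of weight less than $a_{i-1}$ does not contain $x_i$. It is therefore a test polynomial at stage $i-1$, so $a_i<a_{i-1}$ would contradict (G2).

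b) The first claim is \eqref{eq:triangular}. If $\xi$ is an annihilator, then $x_i\xi$ is a test polynomial by the product rule.

c) With $c_j=x_0(t_j)$, take $\int_0^{x_0}\prod_{j=1}^i\frac{(\sigma-c_j)^2}{1+c_j^2}\,d\sigma$. At every accumulation point, the integrand is a nonzero square, so the value at $\one$ stays away from zero.

d) Use c) if $\tau_1=\sJ$, and the test polynomial $x_1$ otherwise.
\end{proof}

\section{Main result}\label{sec:main}
We define $W\colon\mathbb Z\to\R$ by
\begin{equation}\label{eq:W}
W(3k)=4^k,\qquad W(3k+1)=\tfrac{25}{16}\,4^k,\qquad W(3k+2)=\tfrac52\,4^k,\qquad k\in\mathbb Z.
\end{equation}

\begin{theorem}\label{thm:main}
Let $d\ge n\ge1$. The maximal order of a method with $n$ evaluations in $\R^d$ is
\[p(n)=\begin{cases}\lfloor W(n)\rfloor,&n\ne7,\\ 24,&n=7.\end{cases}\]
In particular, $p(n)\le4^{n/3}$, with equality if and only if $3$ divides $n$.
\end{theorem}

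The first values are collected in Table~\ref{tab:values}. The proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:general}. It rests on the following necessary order condition, which eliminates both the method and the map $F$ from the problem.

\begin{table}[h]
\centering
\begin{tabular}{|c|cccccccccccc|}\hline
$n$&1&2&3&4&5&6&7&8&9&10&11&12\\\hline
$2^{n-1}$&1&2&4&8&16&32&64&128&256&512&1024&2048\\
$p(n)$&1&2&4&6&10&16&24&40&64&100&160&256\\\hline
\end{tabular}
\caption{The maximal order for scalar equations and for systems of dimension $d\ge n$.}\label{tab:values}
\end{table}

\begin{theorem}\label{thm:cond}
Let $d\ge n$. If a method with $n$ evaluations in $\R^d$ has order $p$, then there is a graded tableau with $a_n\ge p$ whose word occurs in some run of the method.
\end{theorem}
\begin{proof}
Otherwise, all graded tableaux with such words satisfy $a_n\le q$ for the integer $q=\lceil p\rceil-1<p$. We construct a single entire map that violates \eqref{eq:order}. Let $\|\cdot\|_R$ be the maximum norm on the complex polydisc of radius $R$ about the origin, and let $c>0$ be a small constant depending on $d$.

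Start with $F^{(0)}(z)=z$, $\alpha^{(0)}=0$, $Z_0=\emptyset$ and $h_0=E_0=1$. For $k\ge1$, apply Lemma~\ref{lem:adversary} to $F^{(k-1)}$, $\alpha^{(k-1)}$, $Z_{k-1}$ and $R=k+1$. For a sufficiently small $h_k\le\frac14\min(h_{k-1},E_{k-1})$, it provides a polynomial map $F^{(k)}$, a zero $\alpha^{(k)}$ of $F^{(k)}$ and a starting point $y_k$ with
\begin{gather*}
\|F^{(k)}-F^{(k-1)}\|_{k+1}\le c\,2^{-k},\qquad |\alpha^{(k)}-\alpha^{(k-1)}|\le h_k,\qquad |y_k-\alpha^{(k-1)}|=h_k,\\
E_k:=|\Phi(F^{(k)},y_k)-\alpha^{(k)}|\ge h_k^{q+1/k}.
\end{gather*}
In addition, $F^{(k)}-F^{(k-1)}$ and its Jacobian vanish on $Z_{k-1}$. Let $Z_k$ consist of $Z_{k-1}$ and the evaluation points of the run on $(F^{(k)},y_k)$. The lemma gives $\alpha^{(k)}\notin Z_k$, and $|\alpha^{(k)}|\le\frac13$, so the construction can be continued.

The maps $F^{(k)}$ converge locally uniformly to an entire map $F$, and $\alpha^{(k)}$ converges to a zero $\alpha$ of $F$. For $c$ small enough, Cauchy's estimate shows that $F'(\alpha)$ is invertible. Since $F-F^{(k)}$ and its Jacobian vanish on $Z_k$, we have $\Phi(F,y_k)=\Phi(F^{(k)},y_k)$. Finally, $|\alpha-\alpha^{(k)}|\le\sum_{j>k}h_j\le\frac13\min(h_k,E_k)$, and thus
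\[|y_k-\alpha|\le3h_k,\qquad |\Phi(F,y_k)-\alpha|\ge\tfrac23h_k^{q+1/k}.\]
This contradicts \eqref{eq:order}.
\end{proof}

\section{Application to Methods with One Jacobian}\label{sec:one}
We begin with the case of a single Jacobian, which requires no reduction of the order conditions. In the scalar case, $k$ function values and one derivative give order $2^k$ \cite{KT}.

\begin{theorem}\label{thm:one}
Let $d\ge k+1\ge2$. The maximal order of a method that uses $k$ values of $F$ and one Jacobian is $k+1$.
\end{theorem}
\begin{proof}
Consider a graded tableau with $n=k+1$ stages whose only letter $\sJ$ is $\tau_j$. At the stages $i<j$, the constant $1$ is an annihilator, so $a_i=1$ by Lemma~\ref{lem:basic}. At the stages $i\ge j$, the variable $x_j$ is an annihilator of weight $a_{j-1}=1$. Hence, $a_i\le a_{i-1}+1$ for all $i$. Together with $a_1=1$, this gives $a_n\le n$, and Theorem~\ref{thm:cond} yields the bound.

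The bound is attained by $k$ steps $z\mapsto z-F'(y)^{-1}F(z)$ started at $y$, see \cite{Sha,Traub}, since each step multiplies the error by $\O(|y-\alpha|)$.
\end{proof}

\begin{rem}
Scalar weights as in Example~\ref{ex:weights} were proposed in \cite{CRTV} in order to reach order four. By Theorem~\ref{thm:one}, no choice of weights achieves this in the sense of \eqref{eq:order} when $d\ge3$. This does not exclude order four on special classes of systems.
\end{rem}

\section{Application to General Multipoint Methods}\label{sec:general}
We now allow arbitrary words. We cut a word into blocks of the form $\sF\sJ^m$ and bound the growth of $a_i$ over one block.

\subsection{Reduced Order Conditions for One Block}\label{sec:block}
Fix a graded tableau and a stage $i$ that is followed by the letters $\sF\sJ^m$ with $m\ge0$. Suppose that $a_i\le u$ and that $\xi$ is an annihilator at stage $i$ of weight at most $b$, where $b\le u$. We write
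\[s=x_{i+1},\qquad w_j=t_{i+1+j},\qquad \xi_j=\xi(w_j),\qquad s_j=s(w_j),\qquad A_j=a_{i+1+j},\qquad j=0,\dotsc,m.\]
Thus, $w_0$ is the new $\sF$-point, $w_1,\dotsc,w_m$ are the new $\sJ$-points, and $s$ has weight at most $u$. Since $\xi$ is still an annihilator at stage $i+1$, we have $A_0\le u+b$.

After passing to a subsequence, each of $w_1,\dotsc,w_m$ belongs to one of three classes. We call $w_j$
\[\textit{outer}\ \text{ if }\lim\xi_j\ne1,\qquad \textit{middle}\ \text{ if }\lim\xi_j=1\ne\lim s_j,\qquad \textit{inner}\ \text{ if }\lim\xi_j=\lim s_j=1,\]
and we denote the numbers of outer, middle and inner points by $k$, $l$ and $r$, respectively.

Let $P$ be a bounded polynomial in two variables such that
\begin{equation}\label{eq:reduced}
P\text{ lies in the ideal }(s\xi,s^2),\qquad \nabla P(\xi_j,s_j)=0\quad(j=1,\dotsc,m),\qquad \lim P(1,1)\ne0.
\end{equation}
Then $P(\xi,s)$ is a test polynomial at stage $i+m+1$, because $s$ vanishes at $t_0,\dotsc,t_{i+1}$ and $\xi$ vanishes at the $\sJ$-points among them. We call it a \emph{reduced} test polynomial. It contains only variables of weight at most $u$.

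Such polynomials are constructed in Appendix~\ref{app:B}. For $m=1$, Lemma~\ref{lem:products} and Lemma~\ref{lem:basic}\,b) give the following alternatives, where the annihilators refer to stage $i+2$:
\begin{equation}\label{eq:m1}
\begin{aligned}
&w_1\text{ outer:}&&A_1\le u+3b,\text{ and there is an annihilator of weight at most }2b;\\
&w_1\text{ middle:}&&A_1\le 2u+b,\text{ and there is an annihilator of weight at most }u;\\
&w_1\text{ inner:}&&\text{there is a reduced test polynomial of weight at most }\max(2u,u+2b).
\end{aligned}
\end{equation}

Two kinds of information are passed on from one block to the next. For $e>0$, we say that stage $i$ is of
\begin{itemize}
\item \emph{type $\I(e)$} if $a_i\le2e$ and there is an annihilator of weight at most $e$;
\item \emph{type $\II(e)$} if $a_i\le4e$, there is a complete annihilator of weight at most $3e$, and there is a test polynomial of weight at most $4e$ that contains only variables of weight at most $2e$.
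\end{itemize}
Roughly speaking, type $\II$ arises when a Jacobian was evaluated very close to the zero.

\begin{proposition}\label{prop:block}
Let stage $i$ be of type $\I(e)$ or $\II(e)$ and be followed by $\sF\sJ^m$. Then, along a subsequence, stage $i+m+1$ is of type $\I(\kappa e)$ or $\II(\kappa e)$ with $\kappa$ from Table~\ref{tab:block}.
\end{proposition}

\begin{table}[h]
\centering
{\def\arraystretch{1.3}
\begin{tabular}{|c|ccccc|}\hline
&$m=0$&$m=1$&$m=2$&$m=3$&$m\ge4$\\\hline
$\I\to\I$&$3/2$&$5/2$&$4$&$6$&$2m$\\
$\I\to\II$&--&$1$&$5/3$&$8/3$&$4(m-1)/3$\\
$\II\to\I$&$7/2$&$6$&$9$&$14$&$4m+2$\\
$\II\to\II$&--&$5/2$&$4$&$6$&$(8m-4)/3$\\\hline
\end{tabular}}
\caption{The factor $\kappa$ for a block $\sF\sJ^m$.}\label{tab:block}
\end{table}

\begin{proof}
We measure all weights in units of $e$. For $m\ge1$, the variable $x_{i+m+1}$ is a complete annihilator of weight $A_{m-1}$. To obtain type $\II(\kappa e)$, it is therefore enough to have a reduced test polynomial of weight at most $4\kappa$ together with $A_{m-1}\le3\kappa$ and $u\le2\kappa$. The last inequality holds for all entries leading to type $\II$. Bounds for $A_{m-1}$ follow by applying the proof to the shorter block $\sF\sJ^{m-1}$.

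\emph{Starting from type $\I$}, we have $(u,b)=(2,1)$. The case $m=0$ follows from $A_0\le3$, and the case $m=1$ from \eqref{eq:m1}, which also gives $A_1\le5$. For $m\ge2$, we claim that one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $A_m\le4m$, and there is an annihilator of weight at most $2m$;
\item there is a reduced test polynomial of weight at most $4m-2$.
\end{enumerate}
Indeed, we distinguish five cases.
\begin{itemize}
\item If $r\ge2$, then Lemma~\ref{lem:quad}\,a) with $\nu=2$ gives (ii).
\item If $r=1$ and $k\ge1$, then Lemma~\ref{lem:products}\,b) gives the weight $2m+2$ or $4m-2k$, and hence (ii).
\item If $r=0$ and $k\ge1$, then Lemma~\ref{lem:products}\,a) gives $A_m\le2m+3$ or $A_m\le4m+2-2k$, and an annihilator of weight at most $m+1$ or $2m-k$. This is (i).
\item Let $r\le1$, $k=0$ and $|s_m|\to\infty$. If $r=1$, then Lemma~\ref{lem:quad}\,a) with $\nu=2$ gives (ii). If $r=0$, then the same lemma with $\nu=1$ gives $A_m\le4m$, and Lemma~\ref{lem:products}\,a) provides the annihilator for (i).
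\item Let $r\le1$, $k=0$ and $s_m=\O(1)$. Then Lemma~\ref{lem:quad}\,b) gives (ii) or $A_{m-1}\le2m$. The latter implies (i) by Lemma~\ref{lem:basic}\,b).
\end{itemize}
Alternative (i) is type $\I(2me)$. In both alternatives, $A_m\le4m$. Hence, $A_{m-1}\le5$ for $m=2$ and $A_{m-1}\le4(m-1)$ for $m\ge3$, so that (ii) yields the second row of the table.

\emph{Starting from type $\II$}, we have $(u,b)=(4,3)$. The case $m=0$ follows from $A_0\le7$. For $m=1$, we use \eqref{eq:m1}, where Lemma~\ref{lem:outer} improves the bound for an outer point to $A_1\le12$. This gives type $\I(6e)$ or $\II(\frac52e)$, and $A_1\le12$ in all cases.

Next, let $m\ge2$ and $r=0$. By Lemma~\ref{lem:products}\,a), we have $A_m\le8m+4$ and an annihilator of weight at most $4m+2$. This proves the third row for $m\ge3$. For $m=2$, the same lemma gives an annihilator of weight at most $9$, and it remains to show $A_2\le18$. This follows from Lemma~\ref{lem:outer} if $k=2$ and from Lemma~\ref{lem:products}\,a) if $k=1$. If $k=0$ and $|s_2|\to\infty$, it follows from Lemma~\ref{lem:quad}\,a) with $\nu=1$. If $k=0$ and $s_2=\O(1)$, then Lemma~\ref{lem:quad}\,b) gives $A_2\le16$ or $A_1\le10$. In the latter case, the annihilator of weight at most $2u=8$ from Lemma~\ref{lem:products}\,a) yields $A_2\le18$.

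Finally, let $m\ge2$ and $r\ge1$. Then there is a reduced test polynomial of weight at most $8m$, by Lemma~\ref{lem:products}\,b) if $r=1$ and by Lemma~\ref{lem:quad}\,a) with $\nu=2$ if $r\ge2$. Altogether, we have shown $A_1\le12$, $A_2\le18$ and $A_m\le8m+4$ for $m\ge3$. These bounds, applied to $A_{m-1}$, give the last row.
\end{proof}

\subsection{The Upper Bound}
\begin{theorem}\label{thm:upper}
Every graded tableau with $n$ stages satisfies $a_n\le p(n)$.
\end{theorem}
\begin{proof}
From \eqref{eq:W} we obtain
\begin{equation}\label{eq:Wprop}
W(i)W(j)\le W(i+j),\qquad \tfrac{25}{16}\le\frac{W(i+1)}{W(i)}\le\tfrac85,\qquad i,j\in\mathbb Z.
\end{equation}
For the first inequality, one only has to check $(\frac{25}{16})^2\le\frac52$, $\frac{25}{16}\cdot\frac52\le4$ and $(\frac52)^2=4\cdot\frac{25}{16}$.

Call a stage $i$ a \emph{checkpoint} if $i=n$ or $\tau_{i+1}=\sF$. We show by induction that, along a subsequence, each checkpoint $i$ is of
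\begin{equation}\label{eq:invariant}
\text{type }\I(e)\text{ with }2e\le W(i)\qquad\text{or}\qquad\text{type }\II(e)\text{ with }12e\le W(i+2).
\end{equation}
If the first checkpoint is $0$, it is of type $\I(\frac12)$ with the annihilator $1$. If it is some $i\ge1$, it is of type $\II(\frac13)$ by Lemma~\ref{lem:basic}\,b) and c). Both cases satisfy \eqref{eq:invariant}.

Consecutive checkpoints are separated by a block $\sF\sJ^m$. By Proposition~\ref{prop:block} and \eqref{eq:Wprop}, the induction step reduces to the following inequalities, which we list for $m=0,\dotsc,4$:
\[{\def\arraystretch{1.4}
\begin{array}{c|l|ccccc}
\I\to\I&\kappa\le W(m+1)&\frac32<\frac{25}{16}&\frac52=\frac52&4=4&6<\frac{25}4&8<10\\
\I\to\II&6\kappa\le W(m+3)&\text{--}&6<\frac{25}4&10=10&16=16&24<25\\
\II\to\I&\kappa/6\le W(m-1)&\frac7{12}<\frac58&1=1&\frac32<\frac{25}{16}&\frac73<\frac52&3<4\\
\II\to\II&\kappa\le W(m+1)&\text{--}&\frac52=\frac52&4=4&6<\frac{25}4&\frac{28}3<10
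\end{array}}\]
For $m\ge4$, each $\kappa$ grows by a factor of at most $\frac43<\frac{25}{16}$ when $m$ increases by one, so the inequalities remain valid and strict. This proves \eqref{eq:invariant}. At a checkpoint $i$, we conclude $a_i\le W(i)$ for type $\I$ and $a_i\le\frac13W(i+2)<W(i)$ for type $\II$. Since $a_n$ is an integer, the theorem follows for $n\ne7$.

It remains to exclude $a_7=25$. By the list above, equality $a_i=W(i)$ at a checkpoint $i>0$ is possible only if the preceding block is a transition $\I\to\I$ with $m\in\{1,2\}$ or $\II\to\I$ with $m=1$. For $i=7$, this leaves three cases.
\begin{itemize}
\item Stage $4$ is of type $\I(\frac{25}8)$ and is followed by $\sF\sJ\sJ$. As weights are integers, it is of type $\I(3)$, and Proposition~\ref{prop:block} gives $a_7\le24$.
\item Stage $5$ is of type $\II(\frac{25}{12})$ and is followed by $\sF\sJ$. It is then of type $\II(2)$, and again $a_7\le24$.
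\item Stage $5$ is of type $\I(5)$ and is followed by $\sF\sJ$. By \eqref{eq:m1}, we have $a_7\le\max(2u+b,u+3b)$, which is $24$ for $(u,b)=(9,5)$ and for $(u,b)=(10,4)$. So we may assume that $a_5=10=W(5)$ and that no subsequence admits an annihilator of weight at most $4$ at stage $5$. The preceding checkpoint is then $2$ or $3$. By Lemma~\ref{lem:basic}, stage $2$ is of type $\I(1)$ and stage $3$ is of type $\I(2)$. In the first case, Proposition~\ref{prop:block} gives $a_5\le8$. In the second case, \eqref{eq:m1} with $(u,b)=(4,2)$ gives $a_5\le8$ or an annihilator of weight at most $4$. Both are contradictions.\qedhere
\end{itemize}
\end{proof}

\subsection{Methods of Maximal Order}\label{sec:methods}
Three building blocks suffice to attain the bound. Starting from $y$, we compute
\begin{equation}\label{eq:methods}
\begin{aligned}
\Delta&=-F'(y)^{-1}F(y),& S&=\tfrac34F'(y)^{-1}\bigl(F'(y+\tfrac23\Delta)-F'(y)\bigr),\\
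\Phi_4&=y+(I+2S)^{-1}(I+S)\Delta,& B&=F'(y)(I+2S),\\
\Phi_6&=\Phi_4-B^{-1}F(\Phi_4),& \Phi_{10}&=\Phi_4-F'\bigl(\tfrac12(\Phi_4+\Phi_6)\bigr)^{-1}F(\Phi_4).
\end{aligned}
\end{equation}
Here $\Phi_4$ is Jarratt's method \cite{J66}, $\Phi_6$ is a composition as in \cite{CHMT}, and the last step is the midpoint step of King \cite{King} and Werner \cite{Werner}. We verify the orders to keep the paper self-contained.

\begin{lemma}\label{lem:methods}
The methods $\Phi_4$, $\Phi_6$ and $\Phi_{10}$ use $3$, $4$ and $5$ evaluations and have the orders $4$, $6$ and $10$, respectively, in every dimension.
\end{lemma}
\begin{proof}
Let $\varepsilon=|y-\alpha|$ and $C_j=F'(y)^{-1}F^{(j)}(y)/j!$. Taylor expansion at $y$ gives
\begin{align*}
\alpha-y&=\Delta-C_2(\Delta,\Delta)-C_3(\Delta,\Delta,\Delta)+2C_2(\Delta,C_2(\Delta,\Delta))+\O(\varepsilon^4),\\
S&=C_2(\Delta,\cdot)+C_3(\Delta,\Delta,\cdot)+\O(\varepsilon^3).
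\end{align*}
Hence, $\Phi_4=y+(I-S+2S^2)\Delta+\O(\varepsilon^4)=\alpha+\O(\varepsilon^4)$. Moreover, $B=F'(\alpha)+\O(\varepsilon^2)$, which yields $\Phi_6=\alpha+\O(\varepsilon^6)$. By the midpoint rule,
\[F(\Phi_4)=F'\bigl(\tfrac12(\Phi_4+\alpha)\bigr)(\Phi_4-\alpha)+\O(\varepsilon^{12})=F'\bigl(\tfrac12(\Phi_4+\Phi_6)\bigr)(\Phi_4-\alpha)+\O(\varepsilon^{10}),\]
so that $\Phi_{10}=\alpha+\O(\varepsilon^{10})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound follows from Theorems~\ref{thm:cond} and~\ref{thm:upper}. For $n=1$ and $n=2$, it is attained by $\Phi(F,y)=y$ and by Newton's method. Under composition, evaluations add up and orders multiply. Writing $\Phi^k$ for the $k$-fold composition, the order $p(n)$ is thus attained by
\begin{itemize}
\item $\Phi_4^k$ for $n=3k$, and $\Phi_{10}\circ\Phi_4^{k-1}$ for $n=3k+2$, where $k\ge1$;
\item $\Phi_6$ for $n=4$, $\Phi_6\circ\Phi_4$ for $n=7$, and $\Phi_{10}^2\circ\Phi_4^{k-3}$ for $n=3k+1$ with $k\ge3$.
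\end{itemize}
The last assertion follows from $\frac{25}{16}<4^{1/3}$ and $\frac52<4^{2/3}$.
\end{proof}

We can now decide when the order conjectured in \cite{ACT} is attained.

\begin{corollary}
Let $1\le k_{\sJ}\le k_{\sF}$ and $d\ge k_{\sF}+k_{\sJ}$. A method of order $2^{k_{\sF}+k_{\sJ}-1}$ with $k_{\sF}$ values of $F$ and $k_{\sJ}$ Jacobians exists if and only if $k_{\sF}=k_{\sJ}=1$.
\end{corollary}
\begin{proof}
Let $n=k_{\sF}+k_{\sJ}$. Newton's method covers $n=2$. For $n=3$, the order is at most $3$ by Theorem~\ref{thm:one}. For $n\ge4$, we have $p(n)\le4^{n/3}<2^{n-1}$.
\end{proof}

\begin{rem}
Memory does not improve the rate $4^{1/3}$ for schemes that work in every dimension. Suppose that the first $k$ steps of a scheme with memory, started from a single point, use at most $n_0+k\mu$ evaluations and have order at least $c\rho^k$ in the sense of \eqref{eq:order}, where $n_0$, $\mu$, $c>0$ and $\rho$ do not depend on $k$ or $d$. These $k$ steps form one method in our sense. Hence, $c\rho^k\le4^{(n_0+k\mu)/3}$ for all $k$, and so $\rho\le4^{\mu/3}$.
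\end{rem}

\section{Summary and Outlook}
We have determined the maximal order of multipoint methods with $n$ evaluations of a map and its Jacobian in all dimensions $d\ge n$. It grows like $4^{n/3}$ instead of $2^{n-1}$ and is attained by compositions of Jarratt's method and two of its extensions. With a single Jacobian, Newton's method with a frozen Jacobian is optimal. The upper bounds were obtained by freezing the evaluation points into a tableau with solution-dependent entries and studying its accumulation points, so they cover arbitrary weight functions.

Several questions are not answered here. For $2\le d<n$, earlier evaluation points can span the whole space, and our argument does not apply. We have also counted both kinds of evaluation equally, as in \cite{ACT}. The maximal order for each prescribed pair $(k_{\sF},k_{\sJ})$ with $k_{\sJ}\ge2$ would give the best method when Jacobians are more expensive, and Theorem~\ref{thm:cond} turns the upper bound for this problem into a question about tableaux. Finally, it would be of interest to include higher derivatives and divided difference operators.

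\appendix
\section{Results for the Derivation of the Order Condition}
In this appendix, we construct the tableau that belongs to a method. As before, $\|\cdot\|_R$ denotes the maximum norm on the complex polydisc of radius $R$.

\begin{lemma}\label{lem:adversary}
Consider a method with $n\le d$ evaluations in $\R^d$. Let $F_0$ be a polynomial map with a zero $\alpha_0$, where $|\alpha_0|<1$. Let $Z\subset\R^d\setminus\{\alpha_0\}$ be finite, $R\ge2$, and $y=\alpha_0+hv$ for a fixed unit vector $v$. Then there are a graded tableau on a null sequence $H$ and, for $h\in H$, polynomial maps $\widetilde F$ with zeros $\widetilde\alpha$ such that:
\begin{enumerate}
\item $\|\widetilde F-F_0\|_R\to0$, and $\widetilde F-F_0$ and its Jacobian vanish on $Z$;
\item the run on $(\widetilde F,y)$ has the word of the tableau;
\item $|\widetilde\alpha-\alpha_0|=o(h)$, and $\widetilde\alpha$ is neither in $Z$ nor an evaluation point of this run;
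\item $|\Phi(\widetilde F,y)-\widetilde\alpha|\ge h^{a_n+o(1)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We start with any null sequence, pass to subsequences finitely often, and discard finitely many $h$ when necessary. Set $\delta=1/\log(1/h)$, $\varepsilon_0=h$, $g_0=x_0$ and
\[X_0(z)=\prod_{\zeta\in Z}\frac{(z-\zeta)^T(z-\zeta)}{|\alpha_0-\zeta|^2}.\]

\emph{Construction.} Let $1\le i\le n$. Suppose that the first $i-1$ evaluations have been answered consistently with a polynomial map $F_{i-1}$ having the zero $\alpha_{i-1}$. Suppose also that polynomials $X_0,\dotsc,X_{i-1}$ on $\R^d$ and a test polynomial $g_{i-1}$ at stage $i-1$ have been chosen. The method now selects $z_i$ and $\tau_i$, and we pass to a subsequence on which $\tau_i$ is constant.

Since $i\le d$, there is a unit vector $v_i$ orthogonal to $z_j-z_1$ for all $j\le i$. We choose its sign such that $v_i^T(\alpha_{i-1}-z_1)\ge0$. With $G_{i-1}=g_{i-1}(X_0,\dotsc,X_{i-1})$, we define
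\begin{equation}\label{eq:step}
\varepsilon_i=\delta\min\bigl(\varepsilon_{i-1},\|G_{i-1}\|_R^{-1}\bigr),\qquad \alpha_i=\alpha_{i-1}+\varepsilon_iv_i,\qquad F_i=F_{i-1}-\frac{G_{i-1}}{G_{i-1}(\alpha_i)}\,F_{i-1}(\alpha_i),
\end{equation}
so that $F_i(\alpha_i)=0$, and we answer the $i$-th evaluation with $F_i$. Furthermore, we put $D_i=v_i^T(\alpha_i-z_1)\ge\varepsilon_i$ and
\begin{equation}\label{eq:X}
X_i(z)=X_0(z)\,\frac{v_i^T(z-z_1)}{D_i}=X_0(z)\Bigl(1+\frac{v_i^T(z-\alpha_i)}{D_i}\Bigr).
\end{equation}
Then $X_i$ vanishes at $z_1,\dotsc,z_i$. The new point of the tableau is $t_i=(X_0(z_i),\dotsc,X_{i-1}(z_i),0,\dotsc,0)$. Let $a_i$ be the least positive integer for which some subsequence admits a test polynomial $g_i$ at stage $i$ of weight at most $a_i$. It exists because $x_i^2$ is a test polynomial. We pass to such a subsequence, so that (G1) and (G2) hold at stage $i$.

After the $n$-th answer, the method returns a point $\Phi$. We apply \eqref{eq:step} once more with $i=n+1$ and a unit vector $v_{n+1}$ satisfying $v_{n+1}^T(\alpha_n-\Phi)\ge0$. Then $\widetilde F=F_{n+1}$ and $\widetilde\alpha=\alpha_{n+1}$ satisfy $|\Phi-\widetilde\alpha|\ge\varepsilon_{n+1}$.

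\emph{Estimates.} We have $\varepsilon_1=\delta h$ and $\varepsilon_{j+1}\le\delta\varepsilon_j$. Therefore, $|\alpha_j-\alpha_k|=o(\varepsilon_k)$ for $j>k\ge0$, and \eqref{eq:X} shows that $X_k(\alpha_j)\to1$ for all $j\ge k$. Since $g_{i-1}$ is normalized, it follows that $G_{i-1}(\alpha_i)\to1$. In particular, \eqref{eq:step} is well defined.

If $\|F_{i-1}-F_0\|_R\to0$, then $F_{i-1}$ has a bounded Lipschitz constant on the unit ball, and so $F_{i-1}(\alpha_i)=\O(\varepsilon_i)$. This gives $\|F_i-F_{i-1}\|_R=\O(\delta)$, and by induction $\|\widetilde F-F_0\|_R\to0$.

Next, \eqref{eq:X} gives $\|X_k\|_R=\O(1/\varepsilon_k)$ for $k\ge1$, while $\|X_0\|_R=\O(1)$. Assume that $\varepsilon_k\ge h^{a_{k-1}+o(1)}$ for $1\le k\le i$, which is true for $i=1$. As $g_i$ is bounded and has weight at most $a_i$, we obtain $\|G_i\|_R\le h^{-a_i-o(1)}$. Together with $a_{i-1}\le a_i$ from Lemma~\ref{lem:basic}, this yields $\varepsilon_{i+1}\ge h^{a_i+o(1)}$. Hence, $\varepsilon_{n+1}\ge h^{a_n+o(1)}$.

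\emph{Consistency.} For $j\le i$, the values $X_0(z_j),\dotsc,X_i(z_j)$ are the first $i+1$ coordinates of $t_j$. By the chain rule, $G_i(z_j)=0$ if $\tau_j=\sF$, and $\nabla G_i(z_j)=0$ if $\tau_j=\sJ$. Thus, no update \eqref{eq:step} changes an earlier answer, the run on $(\widetilde F,y)$ is the one constructed, and $\Phi=\Phi(\widetilde F,y)$. This proves b) and d).

All $X_k$ vanish on $Z$ together with their gradients, and $g_i(t_0)=g_i(0)=0$. So $G_i$ and $\nabla G_i$ vanish on $Z$, which completes a). Finally, $X_n$ vanishes on $Z\cup\{z_1,\dotsc,z_n\}$ while $X_n(\widetilde\alpha)\to1$, which completes c).
\end{proof}

\section{Results for Reducing the Order Conditions}\label{app:B}
We use the notation of Section~\ref{sec:block} with $m\ge1$. The test polynomials and annihilators in the statements refer to stage $i+m+1$, and all weights stated are upper bounds. We define
\[\ell_j=\frac{\xi-\xi_j}{1-\xi_j}\quad\text{if $w_j$ is outer},\qquad \ell_j=\frac{\xi_js-s_j\xi}{\xi_j-s_j}\quad\text{if $w_j$ is middle}.\]
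These polynomials are normalized, also if $\xi_j$ or $s_j$ tends to infinity, and $\ell_j$ vanishes at $w_j$. It has weight $b$ in the first case. In the second case, it has weight $u$ and lies in the ideal $(\xi,s)$. Let $L$ be the product of the $\ell_j$ over all outer and middle points.

\begin{lemma}\label{lem:products}\leavevmode
\begin{enumerate}
\item Let $r=0$. If $l=0$, then $A_m\le u+(2k+1)b$, and there is an annihilator of weight $(k+1)b$. If $l\ge1$, then $A_m\le(2l+1)u+2kb$, and there is an annihilator of weight $lu+kb$.
\item Let $r=1$. Then there is a reduced test polynomial of weight $\max(2u,u+2b)+2kb$ if $l=0$, and of weight $(2l+2)u+2kb$ if $l\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) If $l=0$, take the test polynomial $s\xi L^2$ and the annihilator $\xi L$. If $l\ge1$, take $sL^2$ and $L$.

b) We regard all expressions as polynomials in the two variables $(\xi,s)$. Let $w\to(1,1)$ be the coordinate pair of the inner point. Note that $L(w)\to1$ and $\nabla L(w)=\O(1)$.

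If $l\ge1$, put $Q=sL^2$ and
\[P=Q\cdot\Bigl(1-\frac{\nabla Q(w)^T((\xi,s)-w)}{Q(w)}\Bigr).\]
Then $\nabla P(w)=0$ and $P(1,1)\to1$, so $P$ satisfies \eqref{eq:reduced}.

If $l=0$, put $P=L^2Q$ with $Q=c_1s\xi+c_2s\xi^2+c_3s^2$, and determine $c_1,c_2,c_3$ from $Q(w)=1$ and $\nabla Q(w)=-2\nabla L(w)/L(w)$. The matrix of this linear system converges to the matrix with rows $(1,1,1)$, $(1,2,0)$ and $(1,1,2)$, which has determinant $1$. Hence, the coefficients are bounded, and $P$ satisfies \eqref{eq:reduced}.
\end{proof}

The next lemma relates the tableau to quadrature rules on $[0,1]$ with the nodes $s_1,\dotsc,s_m$.

\begin{lemma}\label{lem:quad}\leavevmode
\begin{enumerate}
\item Suppose that $\nu\ge1$ of the points are each either inner, or middle with $|s_j|\to\infty$. Then there is a reduced test polynomial of weight $(2m-2\nu+1)u+\nu\max(u,2b)$.
\item Let $m\ge2$, $k=0$ and $s_m=\O(1)$. Then $A_{m-1}\le\max\bigl(mu,\,u+2(m-1)b\bigr)$, or there is a reduced test polynomial of weight $\max\bigl((2m-1)u,\,u+2mb\bigr)$.
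\end{enumerate}
\end{lemma}
\begin{proof}
Each $\pi_j(\sigma)=(\sigma-s_j)/(1+|s_j|)$ converges to a nonzero polynomial. Let $N\subseteq\{1,\dotsc,m\}$ be a nonempty set of indices of points that are not outer, and put $\Pi=\prod_{j\notin N}\pi_j^2$. For a bounded polynomial $q$ in one variable with $q(s_j)=0$ for all $j\in N$, define
\begin{equation}\label{eq:quad}
P(\xi,s)=\int_0^sq(\sigma)\Pi(\sigma)\,d\sigma-q(0)\,s\,\Pi(s)\prod_{j\in N}\Bigl(1-\frac{\xi}{\xi_j}\Bigr)^2.
\end{equation}
This polynomial is bounded and divisible by $s$, and the coefficient of the monomial $s$ cancels. So it lies in the ideal $(s\xi,s^2)$. The gradient of each of the two terms vanishes at every $(\xi_j,s_j)$, $j=1,\dotsc,m$. Since $\xi_j\to1$ for $j\in N$, the second term tends to zero at $(1,1)$. Therefore, \eqref{eq:reduced} holds whenever $\int_0^1q\Pi$ has a nonzero limit. The two terms have the weights
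\[\bigl(\deg q+2(m-|N|)+1\bigr)u\qquad\text{and}\qquad\bigl(2(m-|N|)+1\bigr)u+2|N|b.\]

a) Let $N$ consist of the $\nu$ given indices, and take $q=\prod_{j\in N}\pi_j$. Each factor of $q$ converges to $\pm1$ or to $(\sigma-1)/2$. Thus, the limit of $q\Pi$ is nonzero and does not change its sign on $[0,1]$.

b) Let $\omega=\prod_{j<m}\pi_j$. If $\int_0^1\omega$ has a nonzero limit, we apply \eqref{eq:quad} to the shorter block $\sF\sJ^{m-1}$ with $N=\{1,\dotsc,m-1\}$ and $q=\omega$. This gives the bound for $A_{m-1}$. Otherwise, we take $N=\{1,\dotsc,m\}$ and $q=\omega\cdot(\omega-\omega(s_m))$. This polynomial is bounded and has degree $2m-2$, and $\lim\int_0^1q=\lim\int_0^1\omega^2>0$.
\end{proof}

The additional information contained in type $\II$ is needed only in the last lemma.

\begin{lemma}\label{lem:outer}
Let stage $i$ be of type $\II(e)$, and let $\xi$ be the corresponding complete annihilator. If $m\in\{1,2\}$ and all of $w_1,\dotsc,w_m$ are outer, then $A_m\le(6m+6)e$.
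\end{lemma}
\begin{proof}
We measure weights in units of $e$, so that $\xi$ has weight $3$ and $s$ has weight $4$. Let $\gamma$ be the test polynomial from the definition of type $\II$, and write $\gamma_j=\gamma(w_j)$. Since $\xi$ is complete, every element of the ideal $(\xi,s)^2$ vanishes together with its gradient at $t_0,\dotsc,t_i$. Recall that $s_0=0$. Along a subsequence, one of the following three cases occurs.

\emph{Case 1: $\lim\gamma_j\ne1$ for some $j\ge1$.} As $\gamma$ is normalized, it contains a variable $x_\mu$ with $\lim x_\mu(w_j)\ne1$, and this variable has weight at most $2$. In $s\xi L^2$, we replace $\ell_j$ by $(x_\mu-x_\mu(w_j))/(1-x_\mu(w_j))$. The result is a test polynomial of weight $6m+5$.

\emph{Case 2: $\gamma_j\to1$ and $|\ell_j(w_0)|\to\infty$ for all $j\ge1$.} Then also $|\xi_0|\to\infty$. The bounded polynomials
\[P=1-\prod_{j=1}^m\Bigl(1-\frac\gamma{\gamma_j}\Bigr)^2,\qquad Q=\xi^2L^2\]
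have the weights $8m\le6m+6$ and $6m+6$. Both satisfy the conditions on a test polynomial at $t_0,\dotsc,t_i$ and at $w_1,\dotsc,w_m$. Moreover, $P(\one)\to1$, $Q(\one)=1$, $P(w_0)\le1$ and $Q(w_0)\to+\infty$. Hence,
\[\frac{Q(w_0)P-P(w_0)Q}{Q(w_0)+|P(w_0)|}\]
is bounded, vanishes at $w_0$, and tends to $1$ at $\one$. It is the required test polynomial.

\emph{Case 3: $\lambda=\ell_j(w_0)$ is bounded for some $j\ge1$.} Choose a unit vector $(c,c')$ of which $(\xi_j,s_j)$ is a multiple, and put $\theta=cs-c'\xi$. This polynomial has weight $4$, it vanishes at $w_j$, and $\theta(w_0)=-c'\xi_0$. We define
\[P=s\,\theta^2\quad\text{if }\lim(c-c')\ne0,\qquad P=c'^2\xi^2\ell_j^2-\lambda^2\theta^2\quad\text{if }\lim(c-c')=0.\]
In both cases, $P$ is bounded, has weight $12$, lies in $(\xi,s)^2$, vanishes at $w_0$, and vanishes together with its gradient at $w_j$. The limit of $P(\one)$ is $\lim(c-c')^2\ne0$ in the first case and $\frac12$ in the second. This proves the claim for $m=1$. For $m=2$, we multiply $P$ by $\ell_{j'}^2$, where $w_{j'}$ is the other new $\sJ$-point, and obtain the weight $18$.
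\end{proof}

\end{document}
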